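\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\gev{\mathfrak g_{\bar 0}}
\newcommand\godd{\mathfrak g_{\bar 1}}
\newcommand\uu{\mathfrak u}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\cV{\mathcal V}
\newcommand\cO{\mathcal O}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\vac{{\bf 1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Affine vertex superalgebras at conformal levels]
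{Simplicity and decomposition at all conformal levels of affine vertex superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a basic classical simple Lie superalgebra. Adamovi\'c, M\"oseneder Frajria, Papi and Per\v se found the levels $k$ at which $\gev$ generates a conformal subalgebra $\cV_k(\gev)$ of $V_k(\g)$. They asked when this subalgebra is simple and how $V_k(\g)$ decomposes over it. We answer both questions in all the remaining cases. For $sl(m|n)$ at level $(n-m)/2$ and $osp(M|2n)$ at level $2+n-M/2$ we prove simplicity and complete reducibility, and we give multiplicity free branching rules. In particular their conjecture for $D(m,n)$ holds. Simplicity and complete reducibility fail only for $D(2,1;a)$ with $a$ in an explicit set of rational numbers. There we determine the subalgebra and a filtration of $V_k(\g)$ by products of Weyl modules and dual Weyl modules.
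\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g=\gev\oplus\godd$ be a basic classical simple Lie superalgebra with $\godd\neq0$. Let $V_k(\g)$ be its simple affine vertex superalgebra and $\cV_k(\gev)$ the subalgebra generated by $\gev$. The level $k$ is \emph{conformal} if the two Sugawara vectors are defined and equal. Conformal levels were classified in \cite{AMPP}, where the following problems were posed.

\begin{problem}[Simplicity problem]\label{p1}
At which conformal levels is $\cV_k(\gev)$ simple, and what is it otherwise?
\end{problem}

\begin{problem}[Decomposition problem]\label{p2}
What is $V_k(\g)$ as a module over $\cV_k(\gev)$?
\end{problem}

Both are solved in \cite{AMPP} for $F(4)$ and $G(3)$. For the classical series at $k=\pm1$ the answer comes from free fields (see Section \ref{sec:rest}). Three families remain:
\begin{itemize}
\item $sl(m|n)$ at $k=\frac{n-m}2$. Apart from $k=\pm1$, only $sl(2m|1)$ is treated in \cite{AMPP}.
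\item $osp(M|2n)$ at $k=2+n-\frac M2$. Apart from $k=1$, the cases treated in \cite{AMPP} are $osp(1|2n)$, $osp(3|2)$ and $osp(2n+8|2n)$. Simplicity and complete reducibility in type $D$ are conjectured in \cite[\S4.6]{AMPP}.
\item $D(2,1;a)$. The decomposition for generic $a$ is due to Creutzig and Gaiotto \cite{CG}, following \cite{BFST}. That simplicity can fail is noted in \cite[Remark 3.2]{AMPP}.
\end{itemize}
At many of these levels the category of ordinary $V_k(\g)$--modules is now known to be semisimple \cite{AMP1}, and Arakawa, Dai and Song \cite{ADS1} have related many of the integer levels to BRST reductions of free fields. To our knowledge the branching to $\gev$ has remained open. We determine it for all three families, which gives the following answer to Problem \ref{p1}.

\begin{theorema}\label{A}
At a conformal level the following are equivalent.
\begin{enumerate}
\item $\cV_k(\gev)$ is simple.
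\item $V_k(\g)$ is a completely reducible $\cV_k(\gev)$--module.
\item $V_k(\g)$ is not of the form $V_1(D(2,1;a))$ with $a\in\Q$, $-1<a<0$ and $\frac1{2a+1}\notin 2\Z+1$.
\end{enumerate}
\end{theorema}

We now state the decompositions. We write $L_{\mathfrak a}(\cdot)$ for the irreducible $\widehat{\mathfrak a}$--module with given top, at the level induced from $\g$, and $\mathcal F_q$ for the Heisenberg Fock module of charge $q$. The odd currents have charge $\pm1$.

On $sl(m|n)$, $m>n\geq1$, we use the supertrace form, and we identify $\godd$ with the sum of $\C^m\otimes\C^n$ and its dual. Put $\ell=m$ if $m+n$ is odd and $\ell=\frac{m-n}2$ if $m+n$ is even. Set
\[
\mathcal A=\{\mu\in\Z^n\mid \mu_1\geq\dots\geq\mu_n\geq\mu_1-\ell\},\qquad
\sigma_i(\mu)=\sum_{j=1}^n\Big\lceil\frac{\mu_j-i+1}{\ell}\Big\rceil\quad(1\leq i\leq \ell).
\]
Let $\la(\mu)\in\Z^m$ be the nonincreasing sequence formed by the $\sigma_i(\mu)$ and $m-\ell$ zeros. If $0\leq\mu_j\leq\ell$ for all $j$, this is the transposed partition $\mu^t$.

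\begin{theorema}\label{B}
For all $m>n\geq1$,
\[
V_{\frac{n-m}2}(sl(m|n))=\bigoplus_{\mu\in\mathcal A}\mathcal F_{|\mu|}\otimes L_{sl(m)}(\la(\mu))\otimes L_{sl(n)}(\mu),\qquad |\mu|=\sum_j\mu_j .
\]
\end{theorema}

On $osp(M|2n)$ we use half the supertrace form. The level $k=2+n-\frac M2$ is critical exactly when $M=2n$. Call a partition $\la$ \emph{permissible} if $k\notin\Z$, or if
\begin{equation}\label{perm}
\la_1+\la_2\leq k\ \ (k>0),\qquad \la^t_1\leq-\tfrac k2\ \ (k\leq0\text{ even}),\qquad \la^t_1+\la^t_2\leq2-k\ \ (k<0\text{ odd}).
\end{equation}
Let $\mathcal Y$ be the set of permissible $\la$ with $\la_1\leq n$ and $\la_1^t+\la_2^t\leq M$. Let $[\la]$ be the irreducible $O(M)$--module with label $\la$. When $\la_1^t=M/2$ it splits in two over $so(M)$, and then $L_{so(M)}([\la])$ means the sum of the two irreducible modules.

\begin{theorema}\label{C}
Let $M,n\geq1$, $M\neq2n$ and $k=2+n-\frac M2$. Then
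\[
V_k(osp(M|2n))=\mathcal E\oplus\bigoplus_{\la\in\mathcal Y}L_{so(M)}([\la])\otimes L_{sp(2n)}(\la^t),
\]
where $\mathcal E=0$ if $M$ is odd or $M>2n$, and otherwise
\[
\mathcal E=\begin{cases}
L_{so(M)}(k\omega_1)\otimes L_{sp(2n)}((M-1)\omega_1+\omega_{k-1})&\text{if }M\geq4,\\[3pt]
\bigoplus_{q=sn+r>n,\ 0\leq r<n}(\mathcal F_q\oplus\mathcal F_{-q})\otimes L_{sp(2n)}(s\omega_n+\omega_r)&\text{if }M=2\quad(\omega_0=0).
\end{cases}
\]
\end{theorema}

The case $k=-2$ is the decomposition of $V_{-2}(osp(2n+8|2n))$ obtained in \cite{AMPP}.

At a conformal level of $D(2,1;a)$ one of the three copies of $sl(2)$ has level $1$. After permuting the copies we may assume that $k=1$ and that their levels are $1$, $k_1=\frac1a$, $k_2=-\frac1{1+a}$, with $a\neq-\frac12$. Put
\[
\tau=\frac1{k_1+2}=\frac a{2a+1},\qquad\text{so that}\qquad \frac1{k_2+2}=1-\tau,\quad \tau\neq0,\tfrac12,1.
\]
Exchanging the last two copies replaces $\tau$ by $1-\tau$. Let $p$ be the denominator of $\tau$, with $p=\infty$ if $\tau\notin\Q$. Let $\Delta_i(R)$, $\nabla_i(R)$, $L_i(R)$ be the Weyl, dual Weyl and irreducible $\widehat{sl(2)}$--modules of level $k_i$ with $R$--dimensional top. Let $\mathcal L_R$ be the integrable level one module whose top has dimension congruent to $R$ modulo $2$.

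\begin{theorema}\label{D}
Let $V=V_1(D(2,1;a))$.
\begin{enumerate}
\item If $\tau\notin\Q$ or $\tau\in\Z$, then $V=\bigoplus_{R\geq1}\mathcal L_R\otimes L_1(R)\otimes L_2(R)$.
\item If $\tau\in\Q$ and $0<\tau<1$, then $V=\bigoplus_{R=1}^{p-1}\mathcal L_R\otimes L_1(R)\otimes L_2(R)$.
\item In the remaining case we may assume $\tau\in\Q\setminus\Z$ and $\tau>1$. Then
\[\cV_1(\gev)=V_1(sl(2))\otimes V^{k_1}(sl(2))\otimes V^{k_2}(sl(2))\]
is not simple, and $V$ has an exhaustive filtration $0=F_0\subset F_1\subset\cdots$ by submodules with $F_R/F_{R-1}\cong\mathcal L_R\otimes\Delta_1(R)\otimes\nabla_2(R)$.
\end{enumerate}
\end{theorema}

Our starting point is the descent from one singular vector to a lower one, used in individual cases in \cite{AMPP}. We combine it with the invariant form on $V_k(\g)$. Complete reducibility then follows from the dominance of the weights for just \emph{one} ideal of $\gev$. We need no information on the representation theory of the other ideal, whose level is often not admissible. The multiplicities come from an invertible submodule for $sl(m|n)$, from Wenzl's theorem on Brauer algebras \cite{W} for $osp(M|2n)$, and from the Knizhnik--Zamolodchikov (KZ) equation and a deformation for $D(2,1;a)$.

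The combinatorics of $\mathcal A$ is that of level--rank duality \cite{F}. Conformal weights and the KZ equation are used in a similar way for hook-type $\mathcal W$--algebras in \cite{AMP2}. Theorem \ref{D}(3) is modelled on M.~Zhu's filtration of chiral differential operators on a group \cite{Z}.

\section{Setup and preliminary results}

\subsection{Notation}
Let $(\g,k)$ belong to one of the three families. Write $V=V_k(\g)$ and $\cV=\cV_k(\gev)$, and let $V[d]$ be the subspace of degree (conformal weight) $d$. Since $V$ is simple, it has the following standard properties.
\begin{itemize}
\item A vector of positive degree killed by $t\g[t]$ is zero.
\item There is a nondegenerate bilinear form on $V$ for which $x(j)$ is adjoint to $\pm x(-j)$.
\item The dot product $U\cdot W=\operatorname{span}\{u_{(j)}w\}$ is associative, is commutative on translation invariant subspaces, and has no zero divisors (see \cite[\S2]{AMPP}).
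\end{itemize}

Let $G$ be $GL(m)\times GL(n)$, $O(M)\times Sp(2n)$ or $SL(2)^3$ respectively. It acts on $V$ by automorphisms. Put $\uu=t^{-1}\gev[t^{-1}]$. Let $P$ be the space of \emph{primary} vectors, that is, vectors killed by $t\gev[t]$. Then $P^\perp=\uu V$, so
\begin{equation}\label{dual}
P[d]^*\cong(V/\uu V)[d]\quad\text{as $G$--modules.}
\end{equation}
For an irreducible $G$--module $E$, let $\mult(E)$ be its multiplicity in $P$. We call $E$ a \emph{type} if $\mult(E)>0$. Because the embedding is conformal, $E$ can occur in $P$ only in the degree $h(E)$ given by the Sugawara formula for $\gev$. In particular $h(E)\in\Z_{\geq0}$ for every type.

If $F$ occurs in $\godd\otimes E$, we say that there is a \emph{step} from $E$ to $F$, of \emph{height} $h(F)-h(E)$. There is then also a step from $F$ to $E$. In all our cases $\godd\otimes E$ is multiplicity free.

\subsection{Descent and complete reducibility}

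\begin{lemma}\label{descent}
If $E$ is nontrivial, then $\mult(E)\leq\sum_F\mult(F)$, where $F$ runs over the modules reached from $E$ by a step of negative integer height.

Consequently, let $\mathcal T$ be a set of irreducible $G$--modules containing the trivial one. If every type reached from $\mathcal T$ by a step of positive integer height lies in $\mathcal T$, then all types lie in $\mathcal T$.
\end{lemma}
\begin{proof}
Let $H_j$ be the space of $f\in\Hom_G(E,P)$ such that $\godd(i)f(E)=0$ for all $i>j$. Then $H_0=0$ by simplicity, and $H_j=\Hom_G(E,P)$ for large $j$. For $f\in H_j$, $x\in\godd$, $y\in\gev$ and $i>0$ we have
\[y(i)x(j)f(v)=[y,x](i+j)f(v)=0.\]
So $x\otimes v\mapsto x(j)f(v)$ takes values in $P$. This embeds $H_j/H_{j-1}$ in $\Hom_G(\godd\otimes E,P[h(E)-j])$ and proves the inequality. The second claim follows by induction on the degree.
\end{proof}

Let $\Delta(E)$ be the Weyl module for $\widehat\gev$ with top $E$. Let $L(E)$ be its quotient by the largest graded submodule that meets $E$ trivially. We say that $F$ is \emph{linked} to $E$ if a subquotient of $\Delta(E)$ contains a primary copy of $F$ in degree greater than $h(E)$.

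\begin{lemma}\label{cr}
If no type of degree at most $D$ is linked to a type, then the form is nondegenerate on $P[d]$ for $d\leq D$. If this holds for all $D$, then $V=\bigoplus_E\mult(E)L(E)$ and $\cV$ is simple.
\end{lemma}
\begin{proof}
The set of types is closed under duals. For $sl(m|n)$ use the automorphism $X\mapsto-X^{st}$; in the other cases all $G$--modules are self-dual.

Let $V^{\leq e}$ be the $\widehat\gev$--submodule generated by the vectors of degree at most $e$. By \eqref{dual}, $V^{\leq e}/V^{\leq e-1}$ is a quotient of a sum of Weyl modules of types of degree $e$. An irreducible $F\subset P[d]\cap\uu V$ lies in $V^{\leq e}$ for some $e<d$. Taking $e$ minimal shows that $F$ is linked to a type. Hence $P[d]\cap P^\perp=0$ for $d\leq D$.

If this holds for all $d$, then $V=P\oplus\uu V$, so $P$ generates $V$. The submodule generated by an irreducible $\gev$--submodule of $P$ has no primary vectors above its top, so it is irreducible.
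\end{proof}

\begin{remark}\label{KK}
Call a weight $\Lambda$ of an affine Lie algebra \emph{$\widehat\rho$--dominant} if $\langle\Lambda+\widehat\rho,\alpha^\vee\rangle\notin\Z_{<0}$ for all positive real roots $\alpha$. By \cite{KK}, at a noncritical level the irreducible module with such a highest weight is a subquotient of no Verma module other than its own.

Write $G=G'\times G''$, and suppose that $F'\boxtimes F''$ is linked to $E'\boxtimes E''$. If the highest weights of $F'$ are $\widehat\rho$--dominant, it follows that $F'=E'$. There is no condition for abelian factors. So the hypothesis of Lemma \ref{cr} holds if \emph{each type is determined by its $G'$--factor, and this factor is $\widehat\rho$--dominant}.
\end{remark}

\begin{lemma}\label{int}
Let $\mathfrak a$ be a simple ideal of $\gev$, of level $l\in\Z_{\geq0}$ and with highest root $\theta$. If the eigenvalues of $\theta^\vee$ on $\godd$ lie in $\{0,\pm1\}$, then $e_\theta(-1)^{l+1}\vac=0$. Hence $V$ is integrable over $\widehat{\mathfrak a}$.
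\end{lemma}
\begin{proof}
This vector is primary. Its image under $\godd(j)$, $j>0$, has degree at most $l$ and $\theta^\vee$--weights at least $2l+1$. The weights on $V[d]$ are at most $2d$, so that image is zero. Thus the vector is killed by $t\g[t]$.
\end{proof}

\section{The case $\g=sl(m|n)$, $k=(n-m)/2$}

Put $\kappa=\frac{m+n}2$. This is the level plus the dual Coxeter number for both $sl(m)$ and $sl(n)$. The irreducible $G$--modules in $V$ are labelled by pairs $(\la,\mu)\in\Z^m\times\Z^n$ of nonincreasing sequences with $|\la|=|\mu|=q$, the charge. The Heisenberg algebra contributes $\frac{q^2}{mn}=\frac1{2\kappa}(\frac{q^2}m+\frac{q^2}n)$ to $h$, whence
\[
2\kappa\,h(\la,\mu)=\sum_i\la_i(\la_i+m+1-2i)+\sum_j\mu_j(\mu_j+n+1-2j).
\]
Let $\ve_i$ denote the unit vectors and put $c_j=j-\mu_j$. The step from $(\la,\mu)$ to $(\la+\ve_i,\mu+\ve_j)$ has height
\begin{equation}\label{hA}
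e=1+\frac{(\la_i-i+1)+1-c_j}{\kappa}.
\end{equation}

\subsection{Semi-simplicity of the embedding}
For $\mu\in\mathcal A$ put $a_i=\sigma_i(\mu)-i+1$. Note that $\mu\in\mathcal A$ if and only if $c_1<\dots<c_n<c_1+n+\ell$.

\begin{lemma}\label{res}
Let $\mu\in\mathcal A$.
\begin{enumerate}
\item Suppose $\mu+\ve_j\in\mathcal A$, and write $\mu_j=s\ell+r-1$ with $1\leq r\leq\ell$. Then
\[\sigma(\mu+\ve_j)=\sigma(\mu)+\ve_r,\qquad\sigma_r(\mu)=sn+j-1,\qquad a_r+1-c_j=s(n+\ell).\]
\item The numbers $a_1,\dots,a_\ell,c_1,\dots,c_n$ form a complete system of residues modulo $n+\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first formula is clear from the definition. We have $1\leq\mu_{j'}-\mu_j\leq\ell$ for $j'<j$, and $1-\ell\leq\mu_{j'}-\mu_j\leq0$ for $j'\geq j$. So the $j'$-th summand of $\sigma_r(\mu)$ is $s+1$ for $j'<j$ and $s$ otherwise. This gives the second formula, and the third follows.

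(2) The claim holds for $\mu=0$. By (1), passing from $\mu$ to $\mu+\ve_j$ exchanges the residues of $a_r$ and $c_j$. Such moves and their inverses connect $\mathcal A$, since one may always lower the last of the largest entries or raise the first of the smallest.
\end{proof}

\begin{lemma}\label{bound}
Let $m+n$ be even. For $\mu\in\Z_{\geq0}^n$ put $\phi(\mu)=\sum_j\sum_{y=0}^{\mu_j-1}(1+\lfloor y/\ell\rfloor)$. Every nonzero homogeneous vector in $V$ of $GL(n)$--weight $\mu$ has degree at least $\phi(\mu)$. If also $\mu\in\mathcal A$, then $h(\la(\mu),\mu)=\phi(\mu)$.
\end{lemma}
\begin{proof}
Here $k=-\ell$ and $\kappa=n+\ell$. By the free field realization \cite{KW}, $V$ is a subquotient of the $\ell$-th tensor power of a system of $m$ bosonic and $n$ fermionic pairs, all of degree $\frac12$. A monomial of weight $(\la,\mu)$ with $|\la|=|\mu|$ contains at least $|\mu|$ bosons. It also contains at least $\mu_j$ distinct fermions of weight $\ve_j$, and there are $\ell$ of these in each degree $\frac12,\frac32,\dots$. This gives the bound.

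For the last claim, reach $\mu$ from $0$ by adding unit vectors within $\mathcal A$. Along the way $\sigma\geq0$, so each step has height $1+\lfloor\mu_j/\ell\rfloor$ by \eqref{hA} and Lemma \ref{res}(1).
\end{proof}

\begin{proposition}\label{typesA}
Every type is $(\la(\mu),\mu)$ for some $\mu\in\mathcal A$. The algebra $\cV$ is simple and $V$ is completely reducible.
\end{proposition}
\begin{proof}
We apply Lemma \ref{descent}. The proposed set is closed under duals, because $\sigma_i(-\mu_n,\dots,-\mu_1)=-\sigma_{\ell+1-i}(\mu)$. So it is enough to consider a type $(\la+\ve_i,\mu+\ve_j)$, where $\mu\in\mathcal A$, $\la=\la(\mu)$, and the height $e$ in \eqref{hA} is a positive integer.

Suppose $m+n$ is odd. Then $2\kappa=n+\ell$, and $e\in\Z$ means $a_i\equiv c_j-1$ modulo $n+\ell$. By Lemma \ref{res}(2), $c_j-1$ is congruent to no $c_{j'}$, so $\mu+\ve_j\in\mathcal A$. By the same lemma $i=r$, so $\la+\ve_i=\la(\mu+\ve_j)$.

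Suppose $m+n$ is even. Then $\mu+\ve_j\in\mathcal A$ by Lemma \ref{int}. Define $s,r$ as in Lemma \ref{res}. Let $b$ be the number of nonnegative entries of $\sigma(\mu)$, so that $\la$ is obtained by inserting $m-\ell=\kappa$ zeros after the $b$-th entry. If $\la_i$ is the entry $\sigma_{i'}(\mu)$, then $\la_i-i+1\equiv a_{i'}$ modulo $\kappa$. Integrality of $e$ forces $i'=r$, and again $\la+\ve_i=\la(\mu+\ve_j)$.

Otherwise $\la_i$ is an inserted zero. Since $\la+\ve_i$ is nonincreasing, $i=b+1$, and
\[
e=1+\frac{\mu_j+1-b-j}\kappa=1+s-\frac{a_r+b}\kappa .
\]
From $e\geq1$ we get $\mu_j\geq0$. Hence $s\geq0$, $\sigma_r(\mu)\geq0$, $r\leq b$ and $a_r+b>0$. Therefore $1\leq e<1+s$. So $\mu_j\geq\ell$, and all entries of $\mu$ are nonnegative. Our type then has degree $\phi(\mu)+e<\phi(\mu+\ve_j)$, contrary to Lemma \ref{bound}.

It remains to check the condition of Remark \ref{KK} for $G'=GL(n)$. If $j\geq1$ and $j\kappa\in\Z$, then $j\kappa\geq n+\ell$. On the other hand $|(\mu+\rho,\alpha)|<n+\ell$ for $\mu\in\mathcal A$ and every root $\alpha$ of $sl(n)$. So $\mu$ is $\widehat\rho$--dominant.
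\end{proof}

\subsection{Decomposition}
\begin{proof}[Proof of Theorem \ref{B}]
Let $U_\mu\subset V$ be the isotypic component with top $(\la(\mu),\mu)$. We must show that it has length one.

First let $0\leq\mu_j\leq\ell$ for all $j$. Then $\la=\la(\mu)=\mu^t$ and $h(\la,\mu)=|\mu|=q$. The subspace of $V^k(\g)$ of charge and degree $q$ is $\bigwedge^q(\C^m\otimes\C^n)$. It consists of primary vectors and contains $(\la,\mu)$ once, with highest weight vector $v_\la=\prod_{(i,j)\in\la}x_{ij}(-1)\vac$. Here the $x_{ij}$ are the odd matrix units of charge $1$. Let $y_{ij}$ be the opposite matrix units.

The linear form on weights with value $\la_a-a+\mu_b-b+1$ on $x_{ab}$ is positive on the boxes of $\la$ and negative on all other boxes. So it attains its maximum on $\bigwedge(\C^m\otimes\C^n)$ at $v_\la$. If $(i,j)$ is a box that can be added to $\la$, it follows that $y_{ij}(1)v_\la=0$, and hence
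\[
y_{ij}(1)x_{ij}(-1)v_\la=(\la_i-\mu_j-k)v_\la=(j-i-k)v_\la .
\]
The scalar is nonzero for $i\leq\ell$, since either $k\notin\Z$ or $k=-\ell$. By induction $v_\la\neq0$ in $V$, so $U_\mu$ has length one.

Now put $\delta=(1,\dots,1)$ and $J_\pm=U_{\pm\delta}$. These are nonzero by the above and duality. Each is generated over $\widehat{sl(n)}$ by vectors of charge $\pm n$ that commute with $\widehat{sl(n)}$. So $J_\pm\cdot U_\mu\subset U_{\mu\pm\delta}$ for all $\mu\in\mathcal A$. In particular $J_+\cdot J_-$ is a nonzero submodule of $U_0=\cV$, and so equals $\cV$. By associativity, $W\mapsto J_\pm\cdot W$ are inverse isomorphisms between the lattices of submodules of $U_\mu$ and of $U_{\mu+\delta}$. Finally, $\mu-\mu_n\delta$ falls under the first case for every $\mu\in\mathcal A$.
\end{proof}

\section{The case $\g=osp(M|2n)$, $k=2+n-M/2$}

If $k=0$, then $V=\C\vac$ and there is nothing to prove, so assume $k\neq0$. Put $N=M+2n$, $A=\C^M$ and $B=\C^{2n}$, so that $\godd=A\otimes B$. If $M$ is even, then either $k\leq1$ and $M>2n$, or $k\geq3$ and $M<2n$.

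Let $E(\la,\nu)$ be the tensor product of $[\la]$ and the $Sp(2n)$--module of highest weight $\nu^t$. Here $\la^t_1+\la^t_2\leq M$ and $\nu_1\leq n$. A step adds or removes one box in each of $\la$ and $\nu$. If $c(i,j)=j-i$ denotes the content of a box, then
\begin{equation}\label{hB}
N\,h(E(\la,\nu))=\sum_{\square\in\la}\big(M-1+2c(\square)\big)+\sum_{\square\in\nu}\big(2n+1-2c(\square)\big).
\end{equation}
We use Weyl's description of these modules \cite[Chapter 10]{GW}. The module $[\la]$ first occurs in $A^{\otimes d}$ for $d=|\la|$. There it lies in the traceless tensors, and its multiplicity space is the Specht module $\mathsf S^\la$. The same holds for $Sp(2n)$.

\subsection{Free fields and the Brauer algebra}
The Brauer algebra $\mathcal B$ with parameter $k$ has as basis the perfect matchings of $2d$ points, arranged in two rows. Up to a scalar, its trace form is $(\pi,\pi')=k^{l(\pi,\pi')}$, where $l(\pi,\pi')$ is the number of loops in $\pi\cup\pi'$. Let $\overline{\mathcal B}$ be the quotient by the radical of this form. Let $\overline{\mathcal I}\subset\overline{\mathcal B}$ be spanned by the matchings that join two points of one row. Wenzl proved that $\overline{\mathcal B}$ is semisimple and listed its simple components \cite[Theorem 3.4, Corollaries 3.3 and 3.5]{W}. His result gives, for $k\neq0$,
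\begin{equation}\label{wenzl}
\overline{\mathcal B}/\overline{\mathcal I}\cong\bigoplus_{|\la|=d,\ \la\text{ permissible}}\operatorname{End}(\mathsf S^{\la^t}).
\end{equation}
The conditions \eqref{perm} are Wenzl's conditions on $\la^t$.

\begin{proposition}\label{brauer}
The multiplicity $\mult E(\la,\la)$ is $1$ if $\la$ is permissible and $0$ otherwise.
\end{proposition}
\begin{proof}
Put $E=E(\la,\la)$ and $d=|\la|=h(E)$. Let $Y=A\oplus B$, with $A$ odd and $B$ even. For a positive integer $k$, the algebra $V^k(\g)$ maps to the free field algebra on $k$ copies of $Y$ by
\[X(y,y')\mapsto\sum_{i=1}^k:\!y^{(i)}y'^{(i)}\!:,\]
where $X:S^2Y\to\g$ is a suitable isomorphism (see \cite{KW} or \cite[\S6]{AMPP}). For arbitrary $k$ define
\[
T:Y^{\otimes2d}\to V^k(\g)[d],\qquad y_1\otimes\dots\otimes y_{2d}\mapsto X(y_1,y_2)(-1)\cdots X(y_{2d-1},y_{2d})(-1)\vac .
\]

The module $E$ does not occur in $Y^{\otimes e}$ for $e<2d$. This has two consequences. All contractions vanish on the $E$--isotypic part of $Y^{\otimes2d}$. Also, monomials with fewer than $d$ currents do not contribute to $E$, so $T$ maps $H=\Hom_G(E,Y^{\otimes2d})$ onto $\Hom_G(E,V^k(\g)[d])$.

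Let $S_{2d}$ act on $Y^{\otimes 2d}$ with Koszul signs. Then
\[
H=\operatorname{Ind}_{S_d\times S_d}^{S_{2d}}H_0,\qquad H_0=\Hom_G(E,A^{\otimes d}\otimes B^{\otimes d})\cong\mathsf S^{\la^t}\boxtimes\mathsf S^{\la^t},
\]
and $H$ has a nondegenerate $S_{2d}$--invariant form induced from $Y$. Let $\pi_0$ be the matching $\{1,2\},\{3,4\},\dots$. For traceless tensors $\xi,\eta$ we claim that
\begin{equation}\label{gram}
(T\xi,T\eta)=C\sum_{w\in S_{2d}}k^{l(w\pi_0,\pi_0)}(w\xi,\eta),
\end{equation}
with $C\neq0$ independent of $k$. Both sides are polynomials in $k$, so we may take $k$ to be a positive integer and use free fields. As $\xi$ is traceless, the image of $T\xi$ involves only creation operators of degree $\frac12$, and likewise for $\eta$. Now \eqref{gram} is Wick's theorem, each loop contributing a sum over the $k$ copies.

By \eqref{gram}, the surjection $\xi\mapsto\xi\otimes\pi_0$ from $H$ to the coinvariants $(H\otimes\mathcal B)_{S_{2d}}$ carries the form $(T\xi,T\eta)$ to a multiple of the averaged product form. Dividing by radicals gives
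\[
\Hom_G(E,V[d])\cong(H\otimes\overline{\mathcal B})_{S_{2d}}\cong(H_0\otimes\overline{\mathcal B})_{S_d\times S_d}.
\]
The space $\uu V$ is spanned by the monomials that begin with an even current, that is, with $y_1,y_2$ both in $A$ or both in $B$. So it corresponds to $\overline{\mathcal I}$. The claim follows from \eqref{dual} and \eqref{wenzl}.
\end{proof}

\subsection{Steps of positive height}
For $M$ even and $k\geq3$ put
\[E^\sharp=E\big((k,1^{M-2}),(k-1,1^{M-1})\big).\]

\begin{lemma}\label{steps}
Let $\la\in\mathcal Y$. Let $E(\la',\nu')$ be a type reached from $E(\la,\la)$ by a step of integer height $e\geq1$. Then either $\la'=\nu'\in\mathcal Y$, or $M$ is even, $k\geq3$, $\la=(k-1,1^{M-2})$ and $E(\la',\nu')=E^\sharp$.
\end{lemma}
\begin{proof}
Let $c$ and $c'$ be the contents of the boxes in which $\la'$ and $\nu'$ differ from $\la$. Then $|c-c'|\leq\la_1+\la^t_1\leq n+M<N$. Note also that
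\begin{equation}\label{short}
\la_1^t\leq2-k=\tfrac M2-n\qquad\text{if $M$ is even and $k\leq1$.}
\end{equation}
There are four cases, according as the two boxes are added $(+)$ or removed $(-)$. In each we compute $e$ from \eqref{hB}.

$(-,-)$. Here $Ne=-N-2(c-c')<N$, which is impossible.

$(+,-)$. Here $c\leq n$ and $c'\leq n-1$, so $Ne=M-2n-2+2(c+c')\leq N-4$. This is impossible too.

$(-,+)$. Let the boxes lie in columns $j$ and $j'$. Then
\[\tfrac N2(e-1)=\la^t_j+\la^t_{j'}+2-j-j'-M.\]
Since $\la^t_1+\la^t_2\leq M$, this forces $j=j'=1$ and $\frac N2(e-1)=2\la^t_1-M\leq M$. If $e\geq2$, then $e=2$, $M$ is even and $M\geq N/2$. So $k\leq1$, and \eqref{short} gives a contradiction.

Thus $e=1$. The type has degree $d=|\nu'|$, and $\nu'/\la'$ consists of two boxes in one column. By \eqref{dual} and the PBW theorem, $E(\la',\nu')$ occurs in degree $d$ of $\bigwedge(t^{-1}\godd[t^{-1}])$. Its $Sp(2n)$--factor needs $d$ copies of $B$. So it occurs in
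\[\textstyle\bigwedge^d(A\otimes B)=\bigoplus_{|\sigma|=d}\mathbb S_\sigma A\otimes\mathbb S_{\sigma^t}B,\]
in the summand $\sigma=\nu'$. All copies of $[\la']$ in $A^{\otimes d}$ arise by inserting the invariant symmetric tensor. Hence $\mathsf S^{\nu'}$ occurs in the module induced from $\mathsf S^{\la'}\boxtimes\mathsf S^{(2)}$. This contradicts Pieri's rule.

$(+,+)$. Here $\frac N2(e-1)=c-c'$. If $e=1$, then $\la'=\nu'$, and $\la'\in\mathcal Y$ by Proposition \ref{brauer}. Otherwise $e=2$, $M$ is even and
\[k+M-2=\tfrac N2=c-c'\leq\la_1+\la^t_1.\]
By \eqref{short} we must have $k\geq3$. Since $c>c'$, the new box of $\la'$ is not in the first column, so $\la^t_1\leq M-1$. If $\la_1=k$, then $\la=(k)$ and $k\leq n$; the latter gives $M\geq4$, and the inequality fails. So $\la_1\leq k-1$. Equality now holds throughout, which determines $\la$, $\la'$ and $\nu'$ as stated.
\end{proof}

\subsection{Decomposition}
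\begin{proof}[Proof of Theorem \ref{C}]
\emph{Case 1: $M$ is odd or $M>2n$.} By Lemmas \ref{descent} and \ref{steps} and Proposition \ref{brauer}, the types are the $E(\la,\la)$ with $\la\in\mathcal Y$, each of multiplicity one. We apply Remark \ref{KK} to $Sp(2n)$, whose level plus dual Coxeter number is $N/4$.

Put $b_j=\la^t_j+n+1-j$. Let $N'$ and $N''$ be the least positive integers in $\frac N4\Z$ and $\frac N2\Z$. The weight $\la^t$ is $\widehat\rho$--dominant provided $b_1<N'$ and $b_1+b_2<N''$. These inequalities hold in each case:
\begin{itemize}
\item if $M$ is odd, then $N'=N''=M+2n$ and $\la_1^t+\la_2^t\leq M$;
\item if $k$ is an odd integer, then $N'=N''=2n+2-k$ and $\la_1^t+\la_2^t\leq2-k$;
\item if $k$ is an even integer, then $N''=2N'=2n+2-k$ and $\la_1^t\leq-k/2$.
\end{itemize}
Lemma \ref{cr} completes this case.

\smallskip
\emph{Case 2: $M$ is even and $4\leq M<2n$.} By Lemma \ref{int}, $V$ is integrable over $\widehat{so(M)}$. The $O(M)$--factor of $E^\sharp$ is $[k]\otimes\det$. So a type reached from $E^\sharp$ by a step has $O(M)$--label $(k-1,1^{M-2})$. By \eqref{hB} the height satisfies
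\[Ne=-(2n+1)\pm(2n+1-2c'),\qquad -M\leq c'\leq k-1,\]
so $e<1$. Hence all types are among $E^\sharp$ and the $E(\la,\la)$, $\la\in\mathcal Y$. Lemma \ref{descent} also gives $\mult(E^\sharp)\leq1$. The $O(M)$--factors of these modules are distinct and integrable, so Lemma \ref{cr} applies.

It remains to see that $E^\sharp$ occurs. Both $(k)$ and $(1^M)$ lie in $\mathcal Y$. Let $U$ be the summand of $V$ indexed by $(k)$, and let $w\neq0$ lie in the top of the summand indexed by $(1^M)$. Then $w$ commutes with $\widehat{so(M)}$, and $O(M)$ acts on it by $\det$. Some mode of $w$ is nonzero on $U$, as there are no zero divisors. So $V$ contains an irreducible $\widehat{so(M)}$--module with top $[k]\otimes\det$. Only $E^\sharp$ has this factor.

\smallskip
\emph{Case 3: $M=2$ and $n\geq2$.} For $q=sn+r\geq1$ with $0\leq r<n$, put $E_q=E((q),(n^s,r))$. Thus $E_q=E((q),(q))$ for $q\leq n$, and $E_{n+1}=E^\sharp$. By \eqref{hB}, the steps from $E_q$ to the $O(2)$--label $(q+1)$ are as follows.
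\begin{itemize}
\item[(a)] A box of content $c'$ is added to $\nu$, and $(n+1)e=q+n+1-c'$. Either $c'=r-s$, which gives $E_{q+1}$ and $e=s+1$; or $r>0$ and $c'=-s-1$, in which case $e\notin\Z$.
\item[(b)] A box of content $c'$ is removed from $\nu$, and $(n+1)e=q-n+c'\leq q-1$. So $e<1+\lfloor\frac{q-1}n\rfloor$.
\end{itemize}
For $q>n$ all other steps lead to the label $(q-1)$. They satisfy $(n+1)e\leq n+1-q+\lceil q/n\rceil$, so $e<1$.

Let $\g^+\subset\godd$ be the part of charge $1$. Define $Z_0=\C\vac$ and $Z_{q+1}=\g^+(-e_q)Z_q$, where $e_q$ is the least integer for which this space is nonzero. It exists because there are no zero divisors. As in Lemma \ref{descent}, $Z_q\subset P$. The modes of $\g^+$ anticommute, so $e_q\geq e_{q-1}$.

We claim that $Z_{q+1}$ is the charge $q+1$ half of a copy of $E_{q+1}$, and that $e_q=1+\lfloor q/n\rfloor$. This is clear for $q=0$. In the inductive step, $e_q\geq e_{q-1}$ excludes (b), and (a) gives the claim. So every $E_q$ is a type.

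Suppose that some type is not among the $E_q$ and the $E(\la,\la)$, $\la\in\mathcal Y$. Choose one of least degree $D$, and a copy $F\subset P$ of it. The listed modules have distinct $O(2)$--factors. So below degree $D$ the form is nondegenerate on $P$ by Lemma \ref{cr}, and all multiplicities are one by Lemma \ref{descent} and Proposition \ref{brauer}.

Let $e\geq1$ be maximal with $\godd(e)F\neq0$. This space lies in $P$. By Lemma \ref{steps} and the list above, it contains some $E_q$ with $q>n$, and the step from $E_q$ to $F$ is of kind (b). Nondegeneracy gives $(\godd(e)F,Z_q)\neq0$. As $F$ has charges $\pm(q+1)$, it follows that $\g^+(-e)Z_q\neq0$. This contradicts $e<e_q$. So the list is complete, and Lemma \ref{cr} applies.
\end{proof}

Only the vacuum summand in Theorem \ref{C} has trivial $sp(2n)$--weight. This extends the coset realization of $V_{-2}(so(2n+8))$ in \cite{AMPP}.

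\begin{cor}
For $M\neq2n$ and $k=2+n-\frac M2$, the commutant of $V_{-k/2}(sp(2n))$ in $V_k(osp(M|2n))$ is $V_k(so(M))$.
\end{cor}

\section{The case $\g=D(2,1;a)$, $k=1$}

By Lemma \ref{int}, $V$ is integrable over the copy of $\widehat{sl(2)}$ of level one. The centre of each factor of $G$ acts by parity. So a type is determined by the dimensions $(R,S)$ of its last two factors, and $R\equiv S$ modulo $2$. A step changes each of $R,S$ by $\pm1$, and
\begin{equation}\label{hD}
h(R,S)=\Big\lfloor\frac{S^2}4\Big\rfloor+\tau\cdot\frac{R-S}2\cdot\frac{R+S}2 .
\end{equation}

\subsection{Irrational and admissible parameters}
In this subsection either $\tau\notin\Q$, or $\tau=u/p$ lies in $(0,1)$. The first case recovers the generic decomposition of \cite{CG}, which we shall need below.

\begin{lemma}\label{typesD}
Every type is $(R,R)$ with $R<p$ and has multiplicity one. The module $V$ is completely reducible.
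\end{lemma}
\begin{proof}
Let $\tau=u/p$. By symmetry we may assume $2u<p$. The maximal ideal of $V^{k_1}(sl(2))$ is generated by a primary copy of $\C^{2p-1}$. If its image in $V$ is nonzero, then $(2p-1,1)$ is a type. Among the types $(2p-S,S)$ with $S\leq2u-1$, choose one of least degree.

By \eqref{hD}, a step of integer height from it leads to $(2p-S\mp1,S\pm1)$. By Lemma \ref{descent} one of these is a type of lower degree. So $S=2u-1$, and that type is $(2p-2u,2u)$. But $h(2p-S,S)=\lfloor S^2/4\rfloor+u(p-S)$ takes the same value at $S=2u-1$ and $S=2u$, a contradiction. Thus $V$ is a module for the simple admissible algebra $V_{k_1}(sl(2))$. By \cite{AM}, all types have $R<p$.

Now let $\tau$ be as in either case. For $R<p$ we have $h(R\pm1,R\mp1)\notin\Z$. Lemma \ref{descent} gives the claims on types and multiplicities. Finally, $\C^R$ is $\widehat\rho$--dominant at level $k_1$ for $R<p$, so Lemma \ref{cr} applies.
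\end{proof}

\begin{lemma}\label{KZ}
If $R\geq2$, and $(R,R)$ is a type while $(R+1,R+1)$ is not, then $\tau(R+1)\in\Z$.
\end{lemma}
\begin{proof}
Let $U_R$ be the summand with top $(R,R)$. A vertex operator between irreducible highest weight modules is determined by its matrix elements between the tops (see \cite[Lecture 3]{EFK}). Hence the odd currents map $U_R$ into $U_{R-1}$. For the same reason, their components $U_R\to U_{R-1}$ and $U_{R-1}\to U_R$ are tensor products of three $\widehat{sl(2)}$ vertex operators.

Consider $\Phi(z)=(v',Y(y,1)Y(x,z)v)$ as a multilinear function of $x,y\in\godd$ and of $v,v'$ in the top of $U_R$. It is a rational function of $z$. By the above it equals $\Phi_0\otimes\Phi_1\otimes\Phi_2$, where each factor solves a KZ equation. For level $k_1$ this is
\[
\Phi_1'=\tau\Big(\frac{\Omega_{xv}}z+\frac{\Omega_{xy}}{z-1}\Big)\Phi_1,
\]
with $\Omega$ the Casimir tensor of $sl(2)$. Since $\Phi$ is single valued, the line $\C\Phi_1$ is invariant under monodromy. So $\Phi_1=z^\alpha(1-z)^\beta Q(z)$, where $Q$ is a polynomial with $Q(0),Q(1)\neq0$.

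The numbers $\alpha$, $\beta$ and $\alpha+\beta+\deg Q$ are the eigenvalues of $\tau\Omega_{xv}$, $\tau\Omega_{xy}$ and $\tau(\Omega_{xv}+\Omega_{xy})$ on the leading coefficients of $\Phi_1$ at $0$, $1$ and $\infty$. At $0$ the leading coefficient passes through $\C^{R-1}$, and by locality the same holds at $\infty$. At $1$ it passes through the trivial module, because $\Phi$ has a double pole there with coefficient $\pm(y|x)(v',v)$. Therefore
\[
\alpha=-\tfrac12\tau(R+1),\qquad\beta=-\tfrac32\tau,\qquad\alpha+\beta+\deg Q=\tfrac12\tau(R-2).
\]
So $\tau(R+1)=\deg Q$.
\end{proof}

Since $(1,1)$ and $(2,2)$ are types, the two lemmas prove Theorem \ref{D}(2), and Theorem \ref{D}(1) for $\tau\notin\Q$.

\subsection{The other rational parameters}
By symmetry it remains to treat rational $\tau>1$. Let $\widetilde V$ be the quotient of $V^1(\g)$ by the ideal generated by two vectors: $e_\theta(-1)^2\vac$ for the copy of level one, and the difference of the two Sugawara vectors.

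\begin{lemma}\label{pres}
We have $\widetilde V=V$.
\end{lemma}
\begin{proof}
Otherwise let $I$ be the component of lowest degree $d>0$ of the kernel of $\widetilde V\to V$. It is a $\g$--module of primary vectors, and its constituents $(R,S)$ satisfy $h(R,S)=d$. Since $d>0$, the action of $\g$ on $I$ is nontrivial, and hence so is that of $\godd$. Thus two constituents are joined by a step of height zero.

One of them has $R,S$ even, so $4d=\tau R^2+(1-\tau)S^2$. The steps from it have heights $\frac12(\pm\tau R\pm(1-\tau)S)$. As $\tau>1$, we get $\tau R+(1-\tau)S=0$. Then $4d=-RS<0$, a contradiction.
\end{proof}

Now replace $\tau$ by $\tau+\epsilon$ and work over $\cO=\C[[\epsilon]]$, with fraction field $K$. Let $V_\cO$ be the quotient of the universal affine vertex algebra by the radical of its form. Its graded pieces are free of finite rank. The field $K$ embeds in $\C$, with $\tau+\epsilon$ going to an irrational number. So the previous subsection gives an orthogonal decomposition
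\[
V_\cO\otimes K=\bigoplus_{R\geq1}X_R,\qquad X_R=\mathcal L_R\otimes\Delta_1(R)_K\otimes\Delta_2(R)_K .
\]
The two vectors defining $\widetilde V$ vanish in $V_\cO$. By Lemma \ref{pres}, $V_\cO/\epsilon V_\cO=V$. In particular the form on $V_\cO$ is unimodular.

We recall the structure of the Weyl modules. For $p\nmid R$, let $R^+$ and $R^-$ be the reflections of $R$ in the next larger and next smaller multiple of $p$. Terms involving $R^\pm$ are to be omitted if $p\mid R$, and terms involving $R^-$ also if $R<p$. View $\nabla_i(R)_\cO$ as the lattice dual to $\Delta_i(R)_\cO$. Then
\begin{equation}\label{jantzen}
\nabla_1(R)_\cO/\Delta_1(R)_\cO\cong L_1(R^+),\qquad\nabla_2(R)_\cO/\Delta_2(R)_\cO\cong L_2(R^-).
\end{equation}
Indeed, let $J_i(R)$ be the characters of the left-hand sides, and put $\chi_i(R)=\ch\Delta_i(R)=-\chi_i(-R)$. The determinant formula for generalized Verma modules \cite{KK,GK} reads
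\[
J_1(R)=\sum_{jp>R}\chi_1(2jp-R)-\sum_{j\geq1}\chi_1(2jp+R),\qquad J_2(R)=\sum_{0<jp<R}\chi_2(2jp-R).
\]
These vanish in the omitted cases. Otherwise $J_i(R)+J_i(R')=\chi_i(R')$, where $R'=R^+$ for $i=1$ and $R'=R^-$ for $i=2$. Now $J_i(R')$ contains all composition factors of the radical of $\Delta_i(R')$, and it does not contain $L_i(R')$. This gives \eqref{jantzen}.

\begin{proof}[End of the proof of Theorem \ref{D}]
Let $\mathsf F_R=V_\cO\cap\bigoplus_{R'\leq R}X_{R'}$, and let $\mathrm{pr}$ be the projection to $X_R$. Consider the lattices
\[
\Gamma'=V_\cO\cap X_R\ \subset\ \Gamma=\mathrm{pr}(\mathsf F_R)\ \subset\ \Gamma''=\mathrm{pr}(V_\cO).
\]
Then $\Gamma\cong\mathsf F_R/\mathsf F_{R-1}$, and by unimodularity $\Gamma''$ is dual to $\Gamma'$. From now on we suppress $\mathcal L_R$ and denote irreducible modules by their tops.

By \eqref{jantzen}, the reduction of a lattice in $X_R$ has composition factors
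\[(R,R),\quad(R^+,R),\quad(R,R^-),\quad(R^+,R^-).\]
Of these, only $(R,R^-)$ also occurs for some $R'<R$, and only $(R^+,R)$ for some $R'>R$. Now $\Gamma/\Gamma'\cong\mathsf F_R/(\Gamma'\oplus\mathsf F_{R-1})$ is a quotient of a lattice in $\bigoplus_{R'<R}X_{R'}$, and $\Gamma''/\Gamma$ is a quotient of $V_\cO/\mathsf F_R$. So $\Gamma/\Gamma'$ can only have the factor $(R,R^-)$, and $\Gamma''/\Gamma$ only the factor $(R^+,R)$.

In particular the three lattices have the same top, and the form is unimodular on it. The submodule generated by this top and its dual lattice give
\[
D=\Delta_1(R)_\cO\otimes\Delta_2(R)_\cO\ \subset\ \Gamma'\subset\Gamma\subset\Gamma''\ \subset\ D^\vee=\nabla_1(R)_\cO\otimes\nabla_2(R)_\cO .
\]
If $p=1$, then $D=D^\vee$ for all $R$. So $V_\cO$ is the direct sum of the lattices $D$, which proves part (1) for $\tau\in\Z$.

Let $p\geq2$. By \eqref{jantzen}, $D^\vee/D$ has the factors $(R,R^-)$ and $(R^+,R)$ once, and $(R^+,R^-)$ twice. The modules $\Gamma'/D$ and $D^\vee/\Gamma''$ are contragredient, so they have the same factors. Hence each consists of one copy of $(R^+,R^-)$. It follows that $\Gamma/D$ has exactly the factors $(R^+,R^-)$ and $(R,R^-)$.

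Put $D'=\Delta_1(R)_\cO\otimes\nabla_2(R)_\cO$. The socle of $D^\vee/D'\cong L_1(R^+)\otimes\nabla_2(R)$ is $(R^+,R)$, which is not a factor of $\Gamma/D$. So $\Gamma\subset D'$. Since $\Gamma/D$ and $D'/D$ have the same length, $\Gamma=D'$.

The submodules $\mathsf F_R$ are saturated, so their reductions $F_R$ form the required filtration. Finally $\nabla_2(1)=\Delta_2(1)$, so $F_1$ is generated by $\vac$ and equals $\cV$. It is not simple because $\Delta_1(1)$ is not. This proves part (3).
\end{proof}

\section{The remaining conformal levels}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{A}]
Condition (2) implies (1), since $\cV_k(\gev)$ is a highest weight submodule of $V_k(\g)$. The values of $a$ excluded in (3) are exactly those for which $\tau\in\Q\setminus\Z$ and $\tau\notin(0,1)$. So (1) implies (3) by Theorem \ref{D}(3).

Assume (3). For the three families, (2) follows from Theorems \ref{B}, \ref{C} and \ref{D}. We regard $osp(2|2)$ as $sl(2|1)$. By \cite[Theorem 3.1]{AMPP}, every other conformal level is in the following list.
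\begin{itemize}
\item The two levels of $F(4)$, the two levels of $G(3)$, and $osp(M|2n)$ at $k=1$. Here (2) and the decompositions are proved in \cite[\S\S4--6]{AMPP}.
\item $psl(m|m)$ at $k=\pm1$. See \cite[\S4.3]{AMPP} for $m\geq3$ and \cite{CG} for $m=2$.
\item $sl(m|n)$, $m\neq n$, at $k=\pm1$. After exchanging $m$ and $n$ if necessary, $k=1$ and $n\geq2$.
\end{itemize}
In the last case, the tensor product of $V_1(sl(m|n))$ with a Heisenberg algebra is the charge zero part of a system of $m$ fermionic and $n$ bosonic pairs \cite{KW}. Each charge component of the fermionic factor is irreducible over $\widehat{gl(m)}$. For $n\geq3$ the same holds for the bosonic factor over $\widehat{gl(n)}$ \cite{AP}. This gives (2) and the decomposition of \cite[\S4.2]{AMPP}, also when $m=1$.

For $n=2$, the charge $q$ component of the bosonic factor is the tensor product of a Fock module with $\bigoplus_{j\geq0}L_{sl(2)}((|q|+2j)\omega_1)$. This result of Creutzig is recalled in \cite{ADS2}. Hence
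\[
V_1(sl(m|2))=\bigoplus_{q\in\Z,\ j\geq0}\mathcal F_q\otimes L_{sl(m)}(\omega_{q\bmod m})\otimes L_{sl(2)}((|q|+2j)\omega_1),
\]
and (2) holds in this case too.
\end{proof}

\end{document}
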